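\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the approximation principle\\ for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected semisimple group over $\Q$ with a fixed matrix realization. Finis and Lapid showed that an open subgroup of $G(\Z_p)$ of level $p^n$ has a subgroup of index at most $J$ which lies, modulo $p^{\lceil\varepsilon n\rceil}$, in a proper connected algebraic subgroup of $G$ defined over $\Q_p$. Here $J$ and $\varepsilon>0$ are independent of $p$.

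We give a short proof of this theorem and of its local and pro-$p$ versions. The algebraic subgroup is obtained in one step, from the Zariski closure of a limit of open subgroups. We do not use the Lie correspondence for pro-$p$ groups, Greenberg's lifting theorem, or Nori's structure theorems.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the open subgroups of $\K_p=G(\Z_p)$, where $G\subset\GL(N)$ is a semisimple group over $\Q$ and $p$ is a prime. The level of such a subgroup is the least $p^n$ for which it contains the principal congruence subgroup $\K_p(p^n)$. One obtains subgroups of high level by thickening a proper algebraic subgroup $X$ of $G$, that is, by forming $(X(\Q_p)\cap\K_p)\K_p(p^n)$.

The approximation principle of Finis and Lapid \cite[Theorem 3.1]{FL} is a converse. If $G$ is simply connected, then every open subgroup of level $p^n$ is contained, up to a bounded index, in $(X(\Q_p)\cap\K_p)\K_p(p^{\lceil\varepsilon n\rceil})$ for a proper connected $X$, and the constants do not depend on $p$. The principle underlies their bound for the intersection of a conjugacy class with an open subgroup, which has applications to limit multiplicities. Our aim is to prove it more simply (Theorem \ref{thm:main}), together with its pro-$p$ variant (Theorem \ref{thm:prop}).

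The proof in \cite{FL} has two stages. A pro-$p$ subgroup is first replaced by a Lie lattice, using the theory of Lazard \cite{Laz}. From this lattice one extracts an approximate subalgebra, lifts it to a true subalgebra by Greenberg's theorem \cite{Gre}, and passes to its algebraic hull. For a general open subgroup, the construction is repeated equivariantly for a finite abelian group, which is supplied by Jordan's theorem and placed in a maximal torus. Small values of $n$ are treated separately, by means of Nori's correspondence between subgroups of $G(\F_p)$, Lie algebras and algebraic groups \cite[Theorems A and B]{Nori}.

Here we lift the whole group at once. Suppose that $H_i$ is a sequence of counterexamples, of levels $p_i^{n_i}$. In the ultraproduct of the fields $\Q_{p_i}$, the rescaled valuations $v_{p_i}/n_i$ define a local ring. Its residue field has characteristic zero, whether it is $p_i$ or $n_i$ that grows, and so by Hensel's lemma it embeds back into the ring. This turns the limit of the $H_i$ into a group $\Gamma$ of matrices that approximate the elements of the $H_i$ to the required precision. It only remains to see that $\Gamma$ is not Zariski dense. If it were, Jordan's theorem would force the logarithms of elements of $H_i$ to span almost all of the Lie algebra, and then the level of $H_i$ would be too small. The argument is given in \S\ref{sec:proof}. It rests on two elementary statements about a single open subgroup, which are proved in \S\ref{sec:local}.

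The tools have a history. The use of a field of representatives in an ultraproduct of $p$-adic fields goes back to Ax and Kochen \cite{AK}. Ultraproduct proofs of Greenberg-type theorems were given by Robinson \cite{Rob}, by Becker, Denef, Lipshitz and van den Dries \cite{BDLD}, and by Moret-Bailly \cite{MB}. Hrushovski and Pillay \cite{HP} studied subgroups of $G(\F_p)$ through pseudofinite fields. Our proof that $\Gamma$ is not dense is modelled on the argument of Nori and Gabber for sufficiently Zariski dense subgroups of $G(\F_p)$; see \cite[Theorem 12.4.1]{Katz} and the sketch in \cite[Theorem 2.2]{Bre}. The way we apply Jordan's theorem comes from the proof of \cite[Theorem C]{Nori}, and it is also used in \cite{FL}, as are estimates for $\exp$ and $\log$ similar to those of \S\ref{subs:powers}. The contribution of this paper is to run the argument of Nori and Gabber over the residue field of the rescaled valuation, where it handles all levels together and where the lifting problem disappears.

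No result of \cite{FL} is used below. Apart from textbook algebra, we quote the theorems of \L o\'s, B\'ezout and Jordan, and standard facts about the finite groups $G(\F_p)$. Like \cite{FL}, we do not obtain numerical values for the constants. The further results of \cite[\S\S4--5]{FL} are not discussed.

\section{The approximation theorems}

\subsection{Setting and notation}

Let $E$ be either $\Q$ or $\Q_\ell$ for a fixed prime $\ell$. In the first case $p$ denotes an arbitrary prime, and in the second case $p=\ell$. Thus we treat the global and the local form of the principle together.

Fix a connected semisimple group $G\subset\GL(N)$ over $E$, of dimension $d>0$. Constants may depend on $G$ and on this embedding, but on nothing else. Since $G\subset\SL(N)$, the group $G$ is closed in the space $\M_N$ of $N\times N$ matrices. Let $\lie g\subset\M_N(E)$ be its Lie algebra, and put
\begin{gather*}
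\K_p=G(\Q_p)\cap\M_N(\Z_p),\qquad
\K_p(p^n)=\{g\in\K_p: g\equiv1\bmod p^n\},\\
\lie g_{\Z_p}=(\lie g\otimes_E\Q_p)\cap\M_N(\Z_p).
\end{gather*}
The \emph{level} of an open subgroup $H\subset\K_p$ is the least $p^n$, $n\ge0$, such that $\K_p(p^n)\subset H$.

We write $v$ for the $p$-adic valuation, and for a matrix we take the minimum over its entries. We distinguish between the bracket $[y,z]=yz-zy$ and the group commutator $(a,b)=aba^{-1}b^{-1}$.

\subsection{Statement of the results}

The next two theorems are Theorems 3.1 and 2.2 of \cite{FL}, respectively.

\begin{theorem}\label{thm:main}
Let $G$ be simply connected. There are constants $J\ge1$ and $\varepsilon>0$ such that, for all $p$ and all open subgroups $H\subset\K_p$ of level $p^n$, some proper connected algebraic subgroup $X$ of $G$, defined over $\Q_p$, satisfies
\[
\big[H:H\cap(X(\Q_p)\cap\K_p)\K_p(p^{\lceil\varepsilon n\rceil})\big]\le J.
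\]
\end{theorem}

Put $p'=p$ for odd $p$, and $p'=4$ for $p=2$.

\begin{theorem}\label{thm:prop}
Let $G$ be arbitrary. There is a constant $\varepsilon>0$ such that, for all $p$ and all open subgroups $H\subset\K_p(p')$ of level $p^n$, some proper connected algebraic subgroup $X$ of $G$, defined over $\Q_p$, satisfies
\[
H\subset(X(\Q_p)\cap\K_p(p'))\K_p(p^{\lceil\varepsilon n\rceil}).
\]
\end{theorem}

We obtain both from a slightly sharper statement. In it, the algebraic subgroup has bounded degree but need not be connected, and $H$ is not replaced by a subgroup.

\begin{theorem}\label{thm:sharp}
There is an integer $C\ge1$ with the following property. Let $H\subset\K_p$ be an open subgroup of level $p^n>C$, and assume that $G$ is simply connected or that $n\ge2$. Then
\[
H\subset(Y(\Q_p)\cap\K_p)\K_p(p^{\lceil n/C\rceil})
\]
for a proper algebraic subgroup $Y$ of $G$ which is the zero set in $\M_N$ of polynomials of degree at most $C$ with coefficients in $\Q_p$.
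\end{theorem}

Theorem \ref{thm:sharp} is proved in \S\ref{sec:proof}. We first derive the other two theorems from it, with $\varepsilon=1/C$. Write $m=\lceil n/C\rceil$. The identity component $Y^\circ$ of $Y$ is defined over $\Q_p$, since the characteristic is zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p^n\le C$, take $X=1$. The index is then at most $[\K_p:\K_p(p^n)]\le C^{N^2}$. Otherwise take $X=Y^\circ$, so that the index is at most $[Y:Y^\circ]$. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the zero set of $r$ polynomials of degree at most $C$ has at most $C^r$ irreducible components. For $Y$ we can take $r$ to be at most the dimension of the space of all such polynomials. Hence $[Y:Y^\circ]$ is bounded in terms of $C$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
If $p^m\le p'$, take $X=1$. Otherwise $n>C$, so Theorem \ref{thm:sharp} applies and gives $H\subset(Y(\Q_p)\cap\K_p(p'))\K_p(p^m)$. It suffices to show that every $y\in Y(\Q_p)\cap\K_p(p')$ lies in $Y^\circ$. As $(y-1)^k/k!\to0$, the sum $y^t=\sum_k\binom tk(y-1)^k$ is a power series in $t$ converging on $\Z_p$. If a polynomial $f$ over $\Q_p$ vanishes on $Y^\circ$, then the series $f(y^t)$ vanishes at all positive multiples of $[Y:Y^\circ]$. It is therefore zero, and $f(y)=0$.
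\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:proof}

\subsection{Two statements on logarithms}

Call a matrix $u\in\M_N(\Z_p)$ \emph{small} if
\[
u^N\equiv0\bmod p\quad\text{in case }p>2N,\qquad\quad
u\equiv0\bmod p^2\quad\text{in case }p\le2N.
\]
Let $U_p$ be the set of $h\in\K_p$ for which $h-1$ is small. It is stable under inversion and under conjugation by $\K_p$. For $h\in U_p$ the series $\log h=\sum_{k\ge1}(-1)^{k-1}(h-1)^k/k$ converges to an element of $\lie g_{\Z_p}$ (Lemma \ref{lem:log} below). To an open subgroup $H\subset\K_p$ we attach the set
\[
L(H)=\{\log h:h\in H\cap U_p\}\subset\lie g_{\Z_p},
\]
which is stable under conjugation by $H$. We need no algebraic structure on $L(H)$, but only the following two facts, whose proofs are postponed to \S\ref{sec:local}.

The first says that a matrix which nearly commutes with $L(H)$ nearly commutes with certain commutators in $H$.

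\begin{proposition}\label{prop:comm}
There is an integer $e\ge1$, depending only on $N$, with the following property. For any open subgroup $H\subset\K_p$, any $a,b\in H$ and any $z\in\M_N(\Q_p)$, there exists $x\in L(H)$ such that
\[
v\big([(a^e,b^e),z]\big)\ge v([x,z]).
\]
\end{proposition}

The second says that $L(H)$ is far from spanning $\lie g_{\Z_p}$.

\begin{proposition}\label{prop:level}
There is a constant $C_0$ with the following property. Let $H\subset\K_p$ be an open subgroup of level $p^n>C_0$, and assume that $G$ is simply connected or that $n\ge2$. If $x_1,\dots,x_d\in L(H)$ and an integer $m\ge0$ satisfy
\[
p^m\lie g_{\Z_p}\subset\Z_px_1+\dots+\Z_px_d,
\]
then $m\ge n/3$.
\end{proposition}

\subsection{A field of representatives}

Suppose that Theorem \ref{thm:sharp} is false. For every $i\ge1$ there is then an open subgroup $H_i\subset\K_{p_i}$ of level $p_i^{n_i}>i$ for which its conclusion fails with $C=i$. Here $n_i\ge1$, and $n_i\ge2$ unless $G$ is simply connected.

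Fix a non-principal ultrafilter $\omega$ on the positive integers. A statement holds for \emph{most} $i$ if it holds on a set belonging to $\omega$. Form the ultraproducts
\[
F=\prod\nolimits_\omega\Q_{p_i}\ \subset\ \Omega=\prod\nolimits_\omega\overline{\Q}_{p_i}.
\]
We denote by $(a_i)$ a sequence representing an element $a$, and do the same for matrices and polynomials. Recall \L o\'s's theorem \cite[Theorem 4.1.9]{CK}: a first-order statement holds for given elements of an ultraproduct if and only if it holds for their $i$-th representatives for most $i$. In particular, $F$ is a field containing $E$, and $\Omega$ is algebraically closed.

For $a\in F$ set $w(a)=\lim_\omega v(a_i)/n_i\in[-\infty,\infty]$, and let
\[
R=\{a\in F:w(a)\ge0\},\qquad\mm=\{a\in F:w(a)>0\}.
\]
Then $R$ is a ring, $\mm$ is an ideal of $R$, and every element of $R\setminus\mm$ is a unit. The ring $R$ contains every $a$ with $a_i\in\Z_{p_i}$ for most $i$. It also contains $E$. Indeed, a given $a\in E^\times$ has non-zero valuation at only finitely many primes, and $p_i^{n_i}\to\infty$, so $v(a_i)/n_i\to0$. Finally, since $1/i\to0$,
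\begin{equation}\label{eq:m}
a\in\mm\quad\Longrightarrow\quad v(a_i)\ge\lceil n_i/i\rceil\ge1\ \text{ for most }i.
\end{equation}

The following is the classical construction of a field of representatives in residue characteristic zero.

\begin{lemma}\label{lem:field}
There is a field $\kappa$ with $E\subset\kappa\subset R$ and $R=\kappa\oplus\mm$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal subfield $\kappa$ of $R$ containing $E$. Clearly $\kappa\cap\mm=0$. Let $a\in R$. If $f(a)$ were a unit for all non-zero $f\in\kappa[T]$, then $\kappa(a)$ would be a larger subfield of $R$. So $f(a)\in\mm$ for some irreducible $f\in\kappa[T]$. As the characteristic is zero, $f$ and $f'$ are coprime, and $f'(a)$ is a unit.

Put $c=-f(a)/f'(a)\in\mm$. Taylor's formula gives
\[
f(a+cT)=cf'(a)\big(T-1+q(T)\big),
\]
where $q$ is a polynomial with coefficients in $\mm$. By \eqref{eq:m} and Hensel's lemma, $T-1+q_i(T)$ has a root $t_i\in\Z_{p_i}$ for most $i$. Thus $b=a+ct\in a+\mm$ is a root of $f$. Then $\kappa[b]$ is a subfield of $R$, and $b\in\kappa$ by maximality.
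\end{proof}

Let $\pi:R\to\kappa$ be the projection along $\mm$. It is a homomorphism of $E$-algebras, and we apply it to matrices entrywise.

\subsection{The limit group}

Consider the subsets $\mathcal H=\prod_\omega H_i$ and $\mathcal L=\prod_\omega L(H_i)$ of $\M_N(R)$. Since $G$ and $\lie g$ are given by equations over $E$, we obtain a subgroup and a subspace
\[
\Gamma=\pi(\mathcal H)\subset G(\kappa),\qquad
\lie h=\operatorname{span}_\kappa\pi(\mathcal L)\subset\lie g_\kappa=\lie g\otimes_E\kappa .
\]

\begin{lemma}\label{lem:notdense}
The group $\Gamma$ is not Zariski dense in $G(\Omega)$.
\end{lemma}

\begin{proof}
We first check that $\lie h\ne\lie g_\kappa$. Otherwise there are $x_1,\dots,x_d\in\mathcal L$ whose images under $\pi$ are linearly independent. The $d\times N^2$ array of their entries then has a $d\times d$ minor $\Delta$ with $w(\Delta)=0$. Hence $m_i=v(\Delta_i)<n_i/3$ for most $i$. For these $i$ the elements $x_{1,i},\dots,x_{d,i}$ form a basis of $\lie g\otimes_E\Q_{p_i}$, and by Cramer's rule their $\Z_{p_i}$-span contains $p_i^{m_i}\lie g_{\Z_{p_i}}$. This contradicts Proposition \ref{prop:level} once $i\ge C_0$.

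Now suppose that $\Gamma$ is dense. The space $\lie h$ is stable under conjugation by $\Gamma$. So $\lie h\otimes_\kappa\Omega$ is stable under $G(\Omega)$, and $\lie h$ is an ideal of $\lie g_\kappa$. A proper ideal of a semisimple Lie algebra has a non-zero complementary ideal. We can therefore choose $0\ne z\in\lie g_\kappa$ with $[\lie h,z]=0$.

Let $a,b\in\mathcal H$ and $c=(a^e,b^e)$. Applying Proposition \ref{prop:comm} for each $i$, we find $x\in\mathcal L$ with $v([c_i,z_i])\ge v([x_i,z_i])$ for all $i$. The entries of $[x,z]$ lie in $\mm$, because $\pi([x,z])=[\pi(x),z]=0$. Hence so do the entries of $[c,z]$, which means that $[\pi(c),z]=0$.

We have shown that $z$ commutes with $(\alpha^e,\beta^e)$ for all $\alpha,\beta\in\Gamma$. By density, the same holds for all $\alpha,\beta\in G(\Omega)$. The $e$-th power map of $G$ is dominant, since its differential at $1$ is multiplication by $e$. Thus $z$ commutes with all commutators in $G(\Omega)$, and these generate $G(\Omega)$. It follows that $z$ is central in $\lie g_\kappa$, which is impossible.
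\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:notdense}, the Zariski closure of $\Gamma$ is a proper subgroup of $G(\Omega)$. As $\Gamma\subset\M_N(\kappa)$, this closure is the zero set of finitely many polynomials $f_1,\dots,f_r$ with coefficients in $\kappa\subset F$. Let $D$ bound their degrees, and let $Y_i\subset\M_N(\overline{\Q}_{p_i})$ be the zero set of the polynomials $f_{1,i},\dots,f_{r,i}$, which have coefficients in $\Q_{p_i}$.

That the zero set of $f_1,\dots,f_r$ is a proper subgroup of $G$ is a first-order statement about their coefficients and those of the equations of $G$. By \L o\'s's theorem, $Y_i$ is a proper algebraic subgroup of $G$ for most $i$. We also have $D\le i$ for most $i$. By the choice of $H_i$, for most $i$ there is therefore an element
\begin{equation}\label{eq:bad}
h_i\in H_i,\qquad h_i\notin(Y_i(\Q_{p_i})\cap\K_{p_i})\K_{p_i}(p_i^{\lceil n_i/i\rceil}).
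\end{equation}
These elements define $h\in\mathcal H$. Put $y=\pi(h)\in\Gamma\subset\M_N(F)$. All the $f_j$ vanish at $y$, and the entries of $y-h$ lie in $\mm$. In view of \eqref{eq:m}, for most $i$ we get
\[
y_i\in Y_i(\Q_{p_i}),\qquad y_i\equiv h_i\bmod p_i^{\lceil n_i/i\rceil}.
\]
Then $y_i\in\K_{p_i}$ and $y_i^{-1}h_i\in\K_{p_i}(p_i^{\lceil n_i/i\rceil})$, contradicting \eqref{eq:bad}.
\end{proof}

\section{Proof of the statements on logarithms}\label{sec:local}

In this section a bar denotes reduction modulo $p$.

\subsection{$p$-adic powers}\label{subs:powers}

Let $u$ be small and $k\ge1$. Recall that $v(k!)\le(k-1)/(p-1)$. Thus
\begin{align*}
v(u^k)&\ge\lfloor k/N\rfloor, & v(k!)&\le\lfloor(k-1)/(2N)\rfloor &&\text{if }p>2N,\\
v(u^k)&\ge2k, & v(k!)&\le k-1 &&\text{if }p\le2N.
\end{align*}
This has two consequences.
\begin{enumerate}
\item[(i)] The matrices $u^k/k!$ are integral and tend to $0$. If $p>2N$, they are divisible by $p$ for $k\ge N$.
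\item[(ii)] For all $r,s\ge0$ we have $v(u^r)+v(u^s)\ge v((r+s+1)!)$. (Use that $\max(r,s)\ge(r+s)/2$.)
\end{enumerate}

\begin{lemma}\label{lem:log}
Let $h\in U_p$.
\begin{enumerate}
\item The series $x=\log h$ converges to a small element of $\lie g_{\Z_p}$.
\item The powers of $h$ extend to a continuous homomorphism $t\mapsto h^t$ on $\Z_p$, given by $h^t=\sum_{k\ge0}t^kx^k/k!$. In particular, $h^t\equiv1+tx\bmod t^2$.
\item For all $z\in\M_N(\Q_p)$ we have $v([h,z])\ge v([x,z])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=h-1$. By (i), the sum
\[
\sum_{k\ge0}t(t-1)\cdots(t-k+1)\,\frac{u^k}{k!}
\]
can be rearranged as a power series in $t$ whose coefficients are integral and tend to $0$. Its linear coefficient is $x$. For integers $t\ge0$ its value is $h^t$. By continuity it defines a homomorphism from $\Z_p$ to the closed subgroup generated by $h$. This is an analytic curve in $G(\Q_p)$ with tangent vector $x$ at $t=0$, so $x\in\lie g_{\Z_p}$. Differentiating $h^{s+t}=h^sh^t$ at $s=0$ gives $\frac{d}{dt}h^t=xh^t$, so the coefficient of $t^k$ is $x^k/k!$.

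By (ii), the matrices $u^{k-1}/k$ are integral. Hence $x$ is the product of $u$ and an integral matrix commuting with $u$, and so $x$ is small. This proves the first two parts. The third follows from (ii), applied to $x$, and the identity
\[
[h,z]=\sum_{k\ge1}\frac{[x^k,z]}{k!}=\sum_{k\ge1}\ \sum_{r+s=k-1}\frac{x^r[x,z]x^s}{k!}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:comm}}

We use Jordan's theorem in the following form: a subgroup of $\GL(N,\F_p)$ of order prime to $p$ has an abelian normal subgroup of index at most $j(N)$, where $j(N)$ depends only on $N$. (See \cite[Theorems 14.12 and 15.13]{Isa} for the statement over $\mathbb C$ and for the passage to coprime characteristic.) Let $e$ be a common multiple of $j(N)!$ and of the orders of the groups $\GL(N,\Z/p^2\Z)$ with $p\le2N$.

Let $H^+$ be the normal subgroup of $H$ generated by $H\cap U_p$. We claim that $c=(a^e,b^e)$ lies in $H^+$. If $p\le2N$, this is clear, since $a^e,b^e\in H\cap\K_p(p^2)$.

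If $p>2N$, then $H^+$ contains $H\cap\K_p(p)$, and $\bar H^+$ contains every element of $\bar H$ of $p$-power order. Let $P$ be a Sylow $p$-subgroup of $\bar H$. The Frattini argument gives $\bar H=\bar H^+N_{\bar H}(P)$. By the Schur--Zassenhaus theorem, $N_{\bar H}(P)=PQ$ for a subgroup $Q$ of order prime to $p$. Hence $H/H^+\simeq\bar H/\bar H^+$ is a quotient of $Q$. By Jordan's theorem, $e$-th powers commute in $Q$, and the claim follows.

Now write $c$ as a product of elements of $H\cap U_p$. The identity $[gg',z]=g[g',z]+[g,z]g'$ shows that $v([c,z])\ge v([h,z])$ for one of the factors $h$. By Lemma \ref{lem:log} we can take $x=\log h$. \qed

\subsection{Proof of Proposition \ref{prop:level}}

Write $x_j=\log h_j$ with $h_j\in H\cap U_p$. As $H$ is closed, it contains
\[
\Phi(t)=h_1^{t_1}\cdots h_d^{t_d}\qquad\text{for all }t=(t_1,\dots,t_d)\in\Z_p^d.
\]
We take $C_0\ge4N^2$, and will enlarge $C_0$ below.

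Suppose first that $n\ge2$. It is enough to show that $n\le2m+1$, since this forces $m\ge1$ and hence $n\le3m$. Assume instead that $r=n-1\ge2m+1$, and let $g=1+u\in\K_p(p^r)$. Since $p^n>4N^2$, we have $p>2N$ or $r\ge2$. In either case $g\in U_p$, and $v(u^k/k)\ge kr-v(k)\ge r+1$ for $k\ge2$. Therefore $\log g\equiv u\bmod p^n$. In particular $\log g\in p^r\lie g_{\Z_p}$, so that $\log g=\sum_jt_jx_j$ with $t_j\in p^{r-m}\Z_p$. As $2(r-m)\ge n$, Lemma \ref{lem:log} gives
\[
\Phi(t)\equiv1+\sum_jt_jx_j\equiv g\pmod{p^n}.
\]
Since $H\supset\K_p(p^n)$, we get $g\in H$. Thus $H\supset\K_p(p^{n-1})$, contrary to the definition of the level.

It remains to exclude the case $n=1$, $m=0$. Here $G$ is simply connected and $p>C_0$, so we may assume that $E=\Q$ and that $p$ is large. We need the following standard facts.
\begin{itemize}
\item For all large $p$, the image $\bar\K_p$ of $\K_p$ in $\GL(N,\F_p)$ is the group of $\F_p$-points of a simply connected semisimple group of dimension $d$ over $\F_p$ \cite[\S\S3.8--3.9]{Tits}.
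\item Such a group of points has order at most $(2p)^d$, and is generated by its elements of $p$-power order \cite[11.16 and 12.4]{St}.
\end{itemize}
An element of $p$-power order acts trivially on any set of fewer than $p$ elements. Hence every proper subgroup of $\bar\K_p$ has index at least $p$. This applies to $\bar H$, because $H$ has level $p$.

We now bound $|\bar H|$ from below by the polynomial method (cf.\ \cite{Dvir}). Since $m=0$, the $x_j$ form a basis of the direct summand $\lie g_{\Z_p}$ of $\M_N(\Z_p)$. So $\bar x_1,\dots,\bar x_d$ are linearly independent. By (i) and Lemma \ref{lem:log}, the map $\Phi$ reduces to a polynomial map
\[
\bar\Phi(t)=1+\sum_jt_j\bar x_j+(\text{terms of higher degree})
\]
over $\F_p$. It has degree less than $N$ in each variable, and it maps $\F_p^d$ into $\bar H$.

Choose linear forms $\lambda_1,\dots,\lambda_d$ on $\M_N(\F_p)$ dual to $\bar x_1,\dots,\bar x_d$, and consider the functions
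\[
f_\alpha(g)=\prod_{j=1}^d\lambda_j(g-1)^{\alpha_j},\qquad\alpha\in\Z^d,\quad0\le\alpha_j<\frac p{dN}.
\]
The polynomial $f_\alpha\circ\bar\Phi$ equals $t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ plus terms of higher total degree. These polynomials are therefore linearly independent. They have degree less than $p$ in each variable, so they remain independent as functions on $\F_p^d$. It follows that the $f_\alpha$ are independent as functions on $\bar H$, and $|\bar H|\ge(p/(dN))^d$. Altogether,
\[
p\le[\bar\K_p:\bar H]\le(2dN)^d,
\]
which is impossible once $C_0\ge(2dN)^d$. \qed

\end{document}
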